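# AUTOMORPHISMS AND PROPER HOLOMORPHIC MAPS OF FLAG DOMAINS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A flag domain is an open orbit of a real semisimple Lie group in a complex flag manifold. We classify the proper surjective holomorphic maps between flag domains of equal dimension, up to the classical cases of bounded symmetric domains and compact flag manifolds. Between irreducible non-classical domains, every such map extends to an isomorphism of the ambient flag manifolds, apart from one double cover in each dimension. In general the map splits as a product. This gives the full automorphism group of every flag domain, measurable or not, including its group of components.

§**1.** We study the holomorphic symmetries of flag domains, invertible or not. Let $G$ be a connected complex semisimple Lie group of adjoint type, $Z=G/Q$ a flag manifold and $G_0$ a connected real form of $G$. A *flag domain* is an open $G_0$-orbit $D\subset Z$. We write $\mathcal O(D)$ for the holomorphic functions on $D$ and $Aut(D)$ for the group of all its biholomorphic self-maps.

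Call $D$ *irreducible non-classical* if $G_0$ is simple (possibly a complex group), $D$ is non-compact and $\mathcal O(D)=\mathbf C$. If $G_0$ is simple and $\mathcal O(D)\ne\mathbf C$, then $D$ is the product of a bounded symmetric domain and a flag manifold ([19]; see [8], §1). So every flag domain has a decomposition

$$D\cong B\times F\times D_1\times\cdots\times D_r, \tag{1.1}$$

with $B$ a bounded symmetric domain, $F$ a compact flag manifold and each $D_i$ irreducible non-classical. Any of these factors may be absent.

Dunne and Zierau [4] determined the identity component $Aut(D)^0$, when it is finite dimensional, for $G$ simple and $D$ *measurable*, that is, carrying an invariant measure. Huckleberry [7], [8] removed the measurability hypothesis. For $G_0$ simple, he also described $Aut(D)$ when $\mathcal O(D)\neq\mathbf C$ and proved that it is a Lie group otherwise.

For an irreducible bounded symmetric domain other than the disc, much more is known: every proper holomorphic self-map is an automorphism (Alexander [1], Henkin and Novikov [5]; see also Tu [17]). Finite maps of compact flag manifolds are treated in [16], [9] and [12]. For non-classical domains, rigidity of this kind is known for certain $SU(p,q)$-orbits in projective spaces and Grassmannians ([3], [14]). Hong and Ng [6] extend local maps preserving a real orbit, provided the orbit is suitably covered by homogeneous subvarieties whose chains connect $Z$.

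We treat all flag domains, and the source and target may differ. One exception appears. For $n\geq2$, let $\mathbf Q^n\subset\mathbf{CP}^{n+1}$ be the quadric $z_0^2+\cdots+z_n^2=w^2$ and let $S^n$ be its set of real points. Then

$$\mathbf Q^n\smallsetminus S^n\longrightarrow \mathbf{CP}^n\smallsetminus\mathbf{RP}^n,\qquad [z:w]\mapsto[z], \tag{1.2}$$

is a proper map of degree two. Its source is a flag domain for $SO_e(n+1,1)$, and its target is a non-measurable flag domain for $SL(n+1,\mathbf R)$.

**Main Theorem.** *Let $D\subset Z$ and $D'\subset Z'$ be flag domains of the same dimension, and let $f:D\to D'$ be a proper surjective holomorphic map.*

(1) *If $D$ and $D'$ are irreducible non-classical, then $f$ is the restriction of a biholomorphism $Z\to Z'$, or it is the map (1.2) in suitable coordinates on $Z$ and $Z'$. In particular, every proper surjective holomorphic self-map of $D$ is an automorphism.*

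(2) *In general, decompose $D$ and $D'$ as in (1.1). Then $r=r'$ and, after renumbering,*
$$f(b,x,z_1,\dots,z_r)=\big(\varphi(b),\psi(b,x),f_1(z_1),\dots,f_r(z_r)\big).$$
*Here $\varphi:B\to B'$ and all $\psi(b,\cdot):F\to F'$ are finite branched coverings, and each $f_i:D_i\to D_i'$ is as in (1).*

(3) *Suppose $D_1,\dots,D_s$ represent the biholomorphism classes among the $D_i$, with multiplicities $m_1,\dots,m_s$. Write $\mathcal O(B,Aut(F))$ for the group of holomorphic maps $B\to Aut(F)$. Then*
$$Aut(D)\cong\big(\mathcal O(B,Aut(F))\rtimes Aut(B)\big)\times\prod_{i=1}^s\big(Aut(D_i)^{m_i}\rtimes\mathfrak S_{m_i}\big).$$

(4) *If $D$ is irreducible non-classical, then $Aut(D)^0=G_0$ outside Table 1.3. When $G_0$ is replaced by $Aut(D)^0$, the group of components of $Aut(D)$ is the finite group $\Gamma_D$ of root system automorphisms given in Definition 2.6.*

| $G_0$ (up to center) | $Z$ | $Aut(D)^0$ |
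|---|---|---|
| $SO_e(2p,2q+1)$, $p\ne0$ | $\mathbf S_n$ | $PSO_e(2p,2q+2)$ |
| $Sp(n,\mathbf R)$ | $\mathbf{CP}^{2n-1}$ | $PSU(n,n)$ |
| $Sp(p,q)$, $pq\neq0$ | $\mathbf{CP}^{2n-1}$ | $PSU(2p,2q)$ |
| $G_{2,\mathrm{split}}$ | $\mathbf Q^5$ | $SO_e(3,4)$ |
| $SO(2n+1,\mathbf C)$ | $\mathbf S_n\times\mathbf S_n$ | $PSO(2n+2,\mathbf C)$ |
| $Sp(n,\mathbf C)$ | $\mathbf{CP}^{2n-1}\times\mathbf{CP}^{2n-1}$ | $PSL(2n,\mathbf C)$ |
| $G_2(\mathbf C)$ | $\mathbf Q^5\times\mathbf Q^5$ | $SO(7,\mathbf C)$ |

*Here $n=p+q\ge2$, and $\mathbf S_n$ is the variety of isotropic $n$-planes in $\mathbf C^{2n+1}$.*

Table 1.3

Parts (1) and (2) are the principal new results. The first four rows of the table are from [4]. In (1), surjectivity is automatic when $Q$ is maximal (Lemma 2.2), but it cannot be omitted in general (§5).

The proof begins with a theorem of Kollár [10], by which $f$ is rational when $\mathcal O(D)=\mathbf C$. Following Webster's method [18], we complexify the boundary orbits and find that $f$ respects their Segre varieties. Along a ramification divisor, the kernel of $df$ is then tangent to all these varieties. This use of the kernel is modeled on Hwang and Mok [9]. It excludes ramification except along compact fibers, which we handle with a resultant, and when the boundary comes from a totally real orbit, which leads to (1.2).

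Part (4) is proved in §2, the boundary is studied in §3, and the proof is completed in §4. Some consequences are given in the final section.

§**2.** We collect some general facts and then determine $Aut(D)$ in the irreducible case. Lie algebras are denoted by gothic letters, $\tau$ is the conjugation of $\mathfrak g$ over $\mathfrak g_0$, and $Q_z$ is the stabilizer of $z\in Z$. Objects attached to $D'$ carry a prime.

Let $\Phi$ be the set of simple roots outside the Levi factor of $Q$. Each $I\subset\Phi$ gives a flag manifold $Z_I$ and a projection $\pi_I:Z\to Z_I$, with $Z_\Phi=Z$ and $Z_\emptyset$ a point. Put $V_I=\ker d\pi_I$ and $D_I=\pi_I(D)$. Then $D_I$ is a flag domain. We use the following standard facts.

- $Z_{I\cup J}$ embeds in $Z_I\times Z_J$, and $V_{I\cup J}=V_I\cap V_J$.
- Every $G$-invariant involutive subbundle of $TZ$ is some $V_I$.
- If $I$ and $J$ both contain roots of the same simple factor of $\mathfrak g$, then $V_I+V_J\ne TZ$. (Consider the highest root of that factor.)
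- A line bundle on $Z$ with a nonzero section is the pull-back of a very ample bundle on a unique $Z_I$. Here $I$ indexes the fundamental weights occurring in the bundle. In particular, every hypersurface of $Z$ is the preimage of an ample hypersurface in some $Z_I$, $I\neq\emptyset$.

From Wolf [19] we need the following. There are finitely many $G_0$-orbits in $Z$. Exactly one is closed, and it lies in the closure of every orbit. The real codimension of $G_0\cdot z$ equals the complex codimension of $\mathfrak q_z+\tau\mathfrak q_z$ in $\mathfrak g$. Flag domains are simply connected. If $K_0$ is the maximal compact subgroup fixed by a Cartan involution $\theta$, then exactly one $K_0$-orbit $C_0\subset D$ is a complex submanifold.

**Definition 2.1.** *A holomorphic map between connected complex manifolds of the same dimension is* finite *if it is proper and has finite fibers.*

A finite map is a surjective branched covering.

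**Lemma 2.2.** *Let $f:D\to D'$ be proper and holomorphic, with $\dim D=\dim D'$. If $f$ is surjective, or if $Q$ is maximal and $D$ is non-compact, then $f$ is finite.*

*Proof.* Otherwise some fiber contains a compact curve $C$. Let $\omega$ be a Kähler form on $Z'$. Since $G_0$ is connected, $\int_{gC}f^*\omega=\int_Cf^*\omega=0$ for all $g\in G_0$. So $f$ contracts every $gC$. Thus $df$ is singular everywhere, and $f$ is not surjective.

Fix a smooth point $z\in C$. The curves $ghC$ are also contracted, for $g\in G_0$ and $h$ near the identity in $Q_z$. Hence $df$ vanishes on a nonzero $G$-invariant subbundle of $TZ$, and so on the involutive subbundle it generates. If $Q$ is maximal, this is $TZ$. Then $f$ is constant, and properness forces $D$ to be compact. □

**Lemma 2.3.** *Suppose $\mathcal O(D)=\mathbf C$.*

(1) *Every hypersurface of $Z$ meets $D$.*

(2) *Every holomorphic map from $D$ to a projective variety is rational.*

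(3) *Every biholomorphism of $D$ onto a flag domain $D'$ extends to a biholomorphism $Z\to Z'$.*

*Proof.* Suppose $\pi_\alpha(C_0)$ is a point for some $\alpha\in\Phi$. Only one simple factor of $G_0$ acts on $D_\alpha$, and its maximal compact subgroup has a fixed point there. So $D_\alpha$ is a hermitian symmetric space of non-compact type, contrary to $\mathcal O(D)=\mathbf C$.

Thus $C_0$ lies in no fiber of any $\pi_I$ with $I\neq\emptyset$. By Theorem 2 of [10], a compact irreducible subvariety with this property meets every hypersurface of $Z$, and every meromorphic function on a connected neighborhood of it is rational. This gives (1) and (2).

In (3), the map is therefore an isomorphism between Zariski open sets whose complements have codimension at least two. It identifies the sections of the two anticanonical bundles. These bundles are very ample, so the map extends. □

**Lemma 2.4.** *Let $f:D\to D'$ be finite. Suppose $df(V_I)=V'_J$ on a nonempty open set where $f$ is locally biholomorphic. Then $\pi'_J\circ f=f_I\circ\pi_I$ for a finite map $f_I:D_I\to D'_J$.*

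*Proof.* The fibers of $D\to D_I$ and $D'\to D'_J$ are connected, because the bases are simply connected. By the identity principle, $\pi'_J\circ f$ is constant on the former, so $f_I$ exists. The fibers on the two sides have the same dimension, so $f$ maps each fiber onto a fiber. Hence
$$f_I^{-1}(\pi'_J(A))=\pi_I(f^{-1}(A))\quad\text{for all }A\subset D'.$$
Taking $A$ compact, or a point, shows that $f_I$ is finite. □

For the rest of this section $D$ is irreducible non-classical. By Lemma 2.3, $Aut(D)$ is the stabilizer of $D$ in the linear algebraic group $Aut(Z)$. Let $\mathfrak s\subset\hat{\mathfrak g}$ be the Lie algebras of these two groups.

**Proposition 2.5.** *We have $\mathfrak s\cap i\mathfrak s=0$, and $Aut(D)^0$ is as stated in part (4) of the main theorem.*

*Proof.* The algebra $\mathfrak g$ has one or two simple factors $\mathfrak g_j$. Each acts nontrivially on $Z$, since $D\neq Z$. By Onishchik [15], $\hat{\mathfrak g}=\bigoplus\hat{\mathfrak g}_j$, where $\hat{\mathfrak g}_j=\mathfrak g_j$ except for $B_n$ on $\mathbf S_n$, $C_n$ on $\mathbf{CP}^{2n-1}$ and $G_2$ on $\mathbf Q^5$. In those cases $\hat{\mathfrak g}_j$ is simple, of type $D_{n+1}$, $A_{2n-1}$ and $B_3$ respectively. Moreover $\hat{\mathfrak g}_j=\mathfrak g_j\oplus E_j$ with $E_j\not\cong\mathfrak g_j$ irreducible ([4], Lemma 2.10). In particular, $\hat{\mathfrak g}$ is a multiplicity-free $\mathfrak g$-module.

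Now $\mathfrak s\cap i\mathfrak s$ is both a subalgebra and a $\mathfrak g$-submodule. No $E_j$ is a subalgebra, as it would be an ideal of $\hat{\mathfrak g}_j$. So if $\mathfrak s\cap i\mathfrak s\neq0$, it contains some $\mathfrak g_j$. Then $\mathfrak s\supset\mathfrak g_0+\mathfrak g_j=\mathfrak g$ and $D=Z$, a contradiction.

Thus $\mathfrak s$ is a real form of an algebra obtained from $\mathfrak g$ by enlarging some of the $\mathfrak g_j$ to $\hat{\mathfrak g}_j$. If there are two factors, its conjugation exchanges them, as $\tau$ does. So all factors are enlarged or none is. Hence $\mathfrak s=\mathfrak g_0$ outside Table 1.3.

It remains to see that the groups in the last column act on $D$. For the first four rows this is in [4], §3. In the last three, $Z$ is $Y\times Y$ with the diagonal action of $G_0$ and the conjugate complex structure on the second factor. Here $Y\subset\mathbf P(V)$, where $V$ is the spin, standard or seven-dimensional representation. Since $V$ is self-dual, we may view the second factor as the closed orbit in $\mathbf P(V^*)$. The open orbit is then $\{([v],[\xi])\mid\xi(v)\ne0\}$.

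The larger group acts on $\mathbf P(V)$ with closed orbit $Y$. Its closed orbit in $\mathbf P(V^*)$ has the same dimension, so it is the second factor. Hence the larger group preserves $D$. □

Now replace $G_0$ by $Aut(D)^0$, and $G$ by its complexification. Let $\mathfrak t_0$ be a Cartan subalgebra of $\mathfrak k_0$, let $\mathfrak h$ be its centralizer in $\mathfrak g$, and put $\Delta=\Delta(\mathfrak h,\mathfrak g)$. By Theorem 4.5 of [19], there is $z_0\in C_0$ such that $\mathfrak q=\mathfrak q_{z_0}$ contains a $\theta$-stable Borel subalgebra $\mathfrak b\supset\mathfrak h$. Let $\Delta_c$ be the set of roots whose root spaces lie in $\mathfrak k$.

**Definition 2.6.** *$\Gamma_D$ is the group of automorphisms of $\Delta$ that commute with $\theta$ and preserve each of $\Delta_c$, $\Delta(\mathfrak t,\mathfrak b\cap\mathfrak k)$ and $\Delta(\mathfrak h,\mathfrak q)$.*

**Proposition 2.7.** *$Aut(D)/G_0\cong\Gamma_D$.*

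*Proof.* The group $Aut(D)$ normalizes $\mathfrak g_0$, and a point $z$ is determined by $\mathfrak q_z$. So $Aut(D)$ is the subgroup of $Aut(\mathfrak g_0)$ preserving $\{\mathfrak q_z\mid z\in D\}$.

We recall Murakami's description [13] of $Aut(\mathfrak g_0)/G_0$. Let $A$ be the group of automorphisms of $\mathfrak g_0$ that commute with $\theta$ and preserve $\mathfrak t$ and $\mathfrak b\cap\mathfrak k$. By the conjugacy theorems, $Aut(\mathfrak g_0)=G_0A$ and $G_0\cap A=T_0$, where $T_0=\exp\mathfrak t_0$.

The kernel of $A\to Aut(\Delta)$ is the group of $\theta$-fixed points in the maximal compact torus $H_u\subset\exp\mathfrak h$. This group is connected, because $\theta$ permutes the simple roots, which form a basis of the character lattice. So the kernel is $T_0$.

Suppose $\nu\in Aut(\Delta)$ commutes with $\theta$ and preserves $\Delta_c$ and $\Delta(\mathfrak t,\mathfrak b\cap\mathfrak k)$. Lift it to an automorphism $a$ of the compact real form. Then $a^{-1}\theta a=\theta\,\mathrm{Ad}(t)$ with $t\in H_u$. Here $\alpha(t)=1$ for the simple roots fixed by $\theta$, and $\alpha(t)\cdot(\theta\alpha)(t)=1$ for the other simple roots. So $t=\theta(u)^{-1}u$ for some $u\in H_u$, and $a\,\mathrm{Ad}(u)^{-1}$ is an element of $A$ inducing $\nu$. Hence $A/T_0$ is the group of all such $\nu$.

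Finally, if $a\in A$ preserves $D$, it preserves $C_0$. It then fixes $z_0$, the only point of the flag manifold $C_0$ fixed by $\mathfrak b\cap\mathfrak k$. Conversely, if $a\mathfrak q=\mathfrak q$, then $a$ preserves $D=G_0\cdot z_0$. □

This proves part (4) of the main theorem.

§**3.** We now study the ramification of a finite map by means of the boundary. Let $W$ be a second flag manifold for $G$, and let $\Sigma\subset Z\times W$ be a $G$-orbit. Its *slices* $\Sigma(w)=\{z\mid(z,w)\in\Sigma\}$ are orbits of parabolic subgroups, so they are smooth and irreducible. The same is true of the fibers of $\Sigma\to Z$. Put
$$N_\Sigma(z)=\bigcap_{w:\,(z,w)\in\Sigma}T_z\Sigma(w),$$
and let $M_\Sigma$ be the involutive subbundle of $TZ$ generated by all the $T_z\Sigma(w)$. Both are $G$-invariant. The sections of $N_\Sigma$ are the vector fields tangent to every slice, so $N_\Sigma$ is also involutive. Thus each of the two is of the form $V_I$.

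**Definition 3.1.** *Rational maps $f:Z\dashrightarrow Z'$ and $g:W\dashrightarrow W'$* match *$\Sigma$ with a $G'$-orbit $\Sigma'\subset Z'\times W'$ if, at some point of $\Sigma$, the map $f\times g$ is locally biholomorphic and carries the germ of $\Sigma$ onto a germ of $\Sigma'$.*

By the identity principle, the intersection and the span of the spaces $T_z\Sigma(w)$ can be computed from any nonempty open set of $w$ in the fiber of $\Sigma$ over $z$. So matching implies that, on an open set,
$$df(N_\Sigma)=N_{\Sigma'},\qquad df(M_\Sigma)=M_{\Sigma'}. \tag{3.2}$$

**Proposition 3.3.** *Suppose $f$ and $g$ match $\Sigma$ with $\Sigma'$, and that $N_\Sigma=0$ and $M_\Sigma=TZ$. If $f$ is holomorphic with finite fibers on an open set $U$, then it is locally biholomorphic on $U$.*

*Proof.* Otherwise the Jacobian of $f$ vanishes along an irreducible hypersurface $R\subset Z$ meeting $U$. The closure $R'$ of $f(R)$ is a hypersurface. For general $z\in R$ we have $\ker df_z\ne0$ and $\operatorname{im}df_z=T_{f(z)}R'$.

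The closure $\operatorname{cl}\Sigma$ is a homogeneous bundle over $Z$ with irreducible fibers. Hence $\operatorname{cl}\Sigma\cap(R\times W)$ is irreducible of dimension $\dim\Sigma-1$, and $\Sigma_R=\Sigma\cap(R\times W)$ is open and dense in it. The same holds for $\Sigma'_{R'}$.

Write $R$ as the preimage of an ample hypersurface in $Z_I$, $I\ne\emptyset$. Since $M_\Sigma\not\subset V_I$, the map $\pi_I$ is non-constant on every slice. So the closure of every slice meets $R$, and $\Sigma_R\to W$ is dominant.

Let $(z,w)$ be a general point of $\Sigma_R$. Then $g$ is locally biholomorphic at $w$, so $f\times g$ is an immersion on $\Sigma_R$ there. Also, $f\times g$ maps $\Sigma$ into $\operatorname{cl}\Sigma'$ wherever it is defined. By dimension, it maps $\Sigma_R$ dominantly to $\Sigma'_{R'}$. Thus $(z',w')=(f(z),g(w))$ is a general point of $\Sigma'_{R'}$.

The projection $\Sigma'_{R'}\to W'$ is dominant, hence submersive at $(z',w')$. This means that $\Sigma'(w')$ is transversal to $R'$ at $z'$. So $f$ is transversal to $\Sigma'(w')$ at $z$.

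Near $z$, the set $f^{-1}(\Sigma'(w'))$ is therefore a manifold of dimension $\dim\Sigma'(w')=\dim\Sigma(w)$, whose tangent space contains $\ker df_z$. It contains the germ of $\Sigma(w)$, because $\Sigma'$ is open in its closure. So the two germs agree, and
$$\ker df_z\subset T_z\Sigma(w).$$
For general $z\in R$, this holds for a dense set of $w$ in the fiber over $z$. Hence $\ker df_z\subset N_\Sigma(z)=0$, a contradiction. □

Let $\bar Z$ be the conjugate complex manifold of $Z$. It is a flag manifold for the action $g\cdot\bar z=\overline{\tau(g)z}$, with isotropy algebra $\tau\mathfrak q_z$ at $\bar z$. For a $G_0$-orbit $\Omega=G_0\cdot z$, let $\Sigma_\Omega$ be the $G$-orbit of $(z,\bar z)$ in $Z\times\bar Z$. Its slices are the Segre varieties of $\Omega$.

Since $\mathfrak q_z\cap\tau\mathfrak q_z$ is the complexification of $\mathfrak q_z\cap\mathfrak g_0$, the map $z\mapsto(z,\bar z)$ embeds $\Omega$ in $\Sigma_\Omega$ as a totally real submanifold of maximal dimension. Moreover,
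$$T_z\Sigma_\Omega(\bar z)=(\mathfrak q_z+\tau\mathfrak q_z)/\mathfrak q_z. \tag{3.4}$$
Write $N_\Omega$ and $M_\Omega$ for the subbundles attached to $\Sigma_\Omega$, and define $I(\Omega)\subset\Phi$ by $N_\Omega=V_{I(\Omega)}$. If $\Omega$ is not open, then $I(\Omega)\ne\emptyset$.

A *face* of $D$ is a $G_0$-orbit that is open in $\partial D$. The orbits are semialgebraic and finite in number, so the union of the faces is dense in $\partial D$.

For the rest of this section, $\mathcal O(D)=\mathbf C$ and $f:D\to D'$ is finite. Then $\mathcal O(D')=\mathbf C$ and $f$ is rational. Let $\bar f:\bar Z\dashrightarrow\bar Z'$ be the conjugate map.

**Lemma 3.5.** *For each face $\Omega$ of $D$ there is a face $\Omega'$ of $D'$ such that $f$ and $\bar f$ match $\Sigma_\Omega$ with $\Sigma_{\Omega'}$.*

*Proof.* Every $G_0$-orbit is Zariski dense in $Z$. So there is a ball $U$ on which $f$ is biholomorphic and for which $U\cap\partial D=U\cap\Omega\neq\emptyset$. By properness, $f(U\cap\Omega)\subset\partial D'$. Passing to a smaller ball, we may assume that $f(U\cap\Omega)$ lies in a single orbit $\Omega'$.

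If $\Omega$ has real codimension one, then so does $\Omega'$, and $\Omega'$ is a face. Otherwise $U\smallsetminus\Omega$ is connected, meets $D$ and misses $\partial D$, so it lies in $D$. Then $f(U)\cap\partial D'=f(U\cap\Omega)$. In both cases $\Omega'$ is a face of the same dimension as $\Omega$.

By the identity principle, $f\times\bar f$ maps the germ of $\Sigma_\Omega$ at $(z,\bar z)$, $z\in U\cap\Omega$, into $\Sigma_{\Omega'}$. These two orbits have the same dimension, so they are matched. □

We treat the totally real case separately.

**Lemma 3.6.** *Suppose $n=\dim Z\ge2$. Suppose that $X=Z\smallsetminus D$ and $X'=Z'\smallsetminus D'$ are single orbits, with complex isotropy algebras stable under $\tau$ and $\tau'$. Then $f$ extends to a biholomorphism $Z\to Z'$, or it is the map (1.2).*

*Proof.* For $x\in X$, the formula $\sigma(gx)=\tau(g)x$ defines an antiholomorphic involution of $Z$ with fixed set $X$. Define $\sigma'$ likewise.

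By properness, the fiber of the graph of $f$ over a point of $X$ is a subvariety contained in the totally real set $X'$. It is therefore finite, and $f$ is holomorphic on $Z$ by Zariski's main theorem. We have $f^{-1}(X')=X$, so the fibers over $X'$ are also finite. Thus $f:Z\to Z'$ is finite, say of degree $d$. Also $f\sigma=\sigma'f$, since the two sides agree on $X$.

Next, $f$ is unramified along $X$. This is a result of Kummer and Shamovich [11], and we include a short argument. Choose coordinates centered at $x\in X$ and $f(x)$ in which $X$ and $X'$ are $\mathbf R^n$. Let $0\neq v\in\mathbf R^n$. Parametrizing a branch of $f^{-1}(\mathbf Cv)$ gives a germ $\gamma(t)=\sum_{j\ge1} a_jt^j$ with $f(\gamma(t))=t^kv$. Now $\gamma(t)$ is real whenever $t^k$ is. So both $a_j$ and $e^{\pi ij/k}a_j$ are real, and $a_j=0$ unless $k$ divides $j$. It follows that $v=df_x(a_k)$. Hence $df_x$ is invertible.

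So $X\to X'$ is a connected $d$-sheeted covering. If $d=1$ we are done. Assume $d>1$, so that $X'$ is not simply connected.

Consider the Bruhat decomposition of the real flag manifold $X'$. Its open cell is contractible, so there must be a cell of codimension one. The opposite cell has dimension one. Thus there is a simple restricted root $\lambda$ outside the Levi factor such that $\lambda$ has multiplicity one and $2\lambda$ is not a root. Adjoining $\lambda$ to the minimal real parabolic subgroup raises its dimension by one.

The orbit of the base point under the complexification of this enlarged subgroup is a compact curve $C\subset Z'$, stable under $\sigma'$ and under a Borel subgroup. So $C$ is a Schubert curve. It is therefore a line in the embedding of $Z'$ given by the sum of the fundamental weights of $\Phi'$.

Choose $z\in C\smallsetminus X'$. Then $z\in D'$, so the $G'$-orbit of $(z,\sigma'z)$ is open in $Z'\times Z'$. Both points lie on $C$. Hence two general points of $Z'$ are joined by a line in $Z'$, and $Z'$ is a linear space. We may take $Z'=\mathbf{CP}^n$ and $X'=\mathbf{RP}^n$, and then $d=2$.

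The pull-back of the hyperplane bundle is ample, hence very ample, and has degree two. So $Z$ is a quadric $w^2=h(z)$ and $f[z:w]=[z]$. The branch locus $h=0$ is stable under $\sigma'$ and has no real points. After rescaling $w$ and making a real linear change of the $z_j$, we get $h=\sum z_j^2$. □

Fix a face $\Omega$, and let $\Omega'$ be as in Lemma 3.5. By (3.2) and Lemma 2.4, $f$ induces a finite map
$$f_\Omega:D_{I(\Omega)}\to D'_{I(\Omega')}.$$

**Theorem 3.7.** *The map $f_\Omega$ extends to a biholomorphism $Z_{I(\Omega)}\to Z'_{I(\Omega')}$, or it is the map (1.2).*

*Proof.* First suppose $M_\Omega=TZ$. Let $\Sigma$ be the image of $\Sigma_\Omega$ in $Z_{I(\Omega)}\times\bar Z$, and define $\Sigma'$ likewise. The tangent spaces of the slices of $\Sigma$ are the quotients $T_z\Sigma_\Omega(w)/N_\Omega(z)$. So $N_\Sigma=0$ and $M_\Sigma=TZ_{I(\Omega)}$. The maps $f_\Omega$ and $\bar f$ match $\Sigma$ with $\Sigma'$.

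By Proposition 3.3, $f_\Omega$ is an unramified covering. Its target is simply connected, so it is biholomorphic. It extends by Lemma 2.3(3).

Now suppose $M_\Omega=V_I$ with $I\ne\emptyset$, and let $z\in\Omega$. By (3.4), the isotropy algebra of $\pi_I(z)$ is generated by $\mathfrak q_z+\tau\mathfrak q_z$. It is therefore $\tau$-stable. So $X=\pi_I(\Omega)$ is the closed orbit in $Z_I$, and it is totally real of dimension $m=\dim_{\mathbf C}Z_I$. If $m=1$, then $D_I$ is a disc, which is excluded. So $m\ge2$, and $\Omega$ has codimension at least two.

As in Lemma 3.5, $z$ has a neighborhood $U$ with $U\smallsetminus\Omega\subset D$. Since $\pi_I^{-1}(X)$ misses $D$, we get
$$U\cap\Omega=U\cap\pi_I^{-1}(X),\qquad \pi_I(U)\smallsetminus X\subset D_I.$$
By the first relation, the slices of $\Sigma_\Omega$ have codimension $m$. They are therefore open in the fibers of $\pi_I$, and $I(\Omega)=I$. Every orbit in $Z_I$ has $X$ in its closure, and so meets $\pi_I(U)$. The second relation then gives $Z_I\smallsetminus D_I=X$.

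By (3.2), $M_{\Omega'}\ne TZ'$, so the same argument applies to $\Omega'$. Now apply Lemma 3.6 to $f_\Omega$. □

§**4.** We now assemble the maps $f_\Omega$. The first step is to extend $f$ to all of $Z$. Resultants are used in a similar way by Amerik [2] for projective bundles.

**Proposition 4.1.** *If $\mathcal O(D)=\mathbf C$, every finite map $f:D\to D'$ extends to a finite map $Z\to Z'$.*

*Proof.* We may assume $D\neq Z$. Put $I=\bigcup I(\Omega)$ and $J=\bigcup I(\Omega')$, where $\Omega$ runs over the faces of $D$. Then $df(V_I)=V'_J$ at general points. The induced map $f_I$ is the restriction of $\prod f_\Omega$ under the embedding $Z_I\subset\prod Z_{I(\Omega)}$. By Theorem 3.7, it extends to a finite map $Z_I\to Z'_J$.

We claim that $D=\pi_I^{-1}(D_I)$. Otherwise this connected open set meets $\partial D$, so it contains a point $z$ of a face $\Omega$. Let $\mathfrak p$ be the isotropy algebra of $\pi_I(z)$. Since $V_I\subset N_\Omega$, (3.4) gives $\mathfrak p\subset\mathfrak q_z+\tau\mathfrak q_z$. Since $\pi_I(z)$ lies in an open orbit,
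$$\mathfrak g=\mathfrak p+\tau\mathfrak p\subset\mathfrak q_z+\tau\mathfrak q_z.$$
Then $\Omega$ is open in $Z$, a contradiction.

Let $P\subset Z_I$ be the image of the indeterminacy set of $f$. It is a closed subvariety missing $D_I$. We show that it is locally the zero set of one function. It is then empty, by Lemma 2.3(1) applied to $D_I$.

Let $Y$ and $Y'\subset\mathbf{CP}^N$ be the fibers of $\pi_I$ and $\pi'_J$. They have the same dimension $k$, and we may assume $k>0$. Each point of $Z_I$ has a Zariski neighborhood $U$, open in an affine space, such that $\pi_I$ is trivial over $U$ and $\pi'_J$ is trivial over $f_I(U)$.

Over $U$, the map $f$ becomes a rational map $U\times Y\dashrightarrow Y'$. It is given by sections $s_0,\dots,s_N$ of a line bundle $L$ pulled back from $Y$, whose common zeros are the points of indeterminacy. Since $f$ is finite on the fibers over $U\cap D_I$, the bundle $L$ is ample on $Y$, hence very ample.

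Choose $k+1$ linear forms with no common zero on $Y'$, and let $t_0,\dots,t_k$ be the corresponding combinations of the $s_j$. The vector $(s_j)$ takes values in the affine cone over $Y'$, so the $t_j$ have the same common zeros as the $s_j$. Now $k+1$ sections of $L$ have a common zero on $Y$ exactly when their resultant, the Chow form of $(Y,L)$, vanishes. So $P\cap U$ is the zero set of the resultant of $t_0,\dots,t_k$, as required.

Thus $f$ is holomorphic on $Z$. It is finite on every fiber of $\pi_I$, because $L$ is ample. Since $f_I$ is finite, so is $f$. □

Let $f:Z\to Z'$ be finite and let $J\subset\Phi'$. The pull-back to $Z$ of an ample bundle on $Z'_J$ comes from an ample bundle on $Z_{J^*}$, for a unique $J^*\subset\Phi$. So
$$\pi'_J\circ f=f^J\circ\pi_{J^*}\quad\text{with } f^J:Z_{J^*}\to Z'_J\text{ finite}.$$
We have $(J_1\cup J_2)^*=J_1^*\cup J_2^*$ and $(\Phi')^*=\Phi$.

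A *splitting* of $D$ is a partition $\Phi=\bigsqcup I_k$ such that $Z=\prod Z_{I_k}$ and $D=\prod D_{I_k}$. A splitting cannot separate two roots of one simple factor of $\mathfrak g$. Nor can it separate the two simple factors attached to an irreducible non-classical factor of $D$ whose real group is complex. Indeed, such a domain is non-compact, but its projections to the two factors are onto.

For $G$ simple, part (1) of the next lemma also follows from Lau's theorem [12].

**Lemma 4.2.** *Let $f:Z\to Z'$ be finite.*

(1) *If $\beta\ne\gamma$ in $\Phi'$ belong to the same simple factor of $\mathfrak g'$, then $f^\beta$ is biholomorphic.*

(2) *Suppose $f$ restricts to a finite map $D\to D'$. If $(J_k)$ is a splitting of $D'$, then $(J_k^*)$ is a splitting of $D$, and $f=\prod f^{J_k}$.*

*Proof.* (1) Let $\Sigma$ be the image of $Z$ in $Z_{\beta^*}\times Z_{\gamma^*}$, and let $\Sigma'$ be the image of $Z'$ in $Z'_\beta\times Z'_\gamma$. The finite map $f^\beta\times f^\gamma$ takes $\Sigma$ onto $\Sigma'$ and is locally biholomorphic at a general point of $\Sigma$. So the two orbits are matched.

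The slices of $\Sigma'$ have positive dimension, since $\beta\neq\gamma$. They are not open, since $V'_\beta+V'_\gamma\neq TZ'$. The only invariant involutive subbundles on $Z'_\beta$ are $0$ and $TZ'_\beta$. Hence $N_{\Sigma'}=0$ and $M_{\Sigma'}=TZ'_\beta$. By (3.2) and Proposition 3.3, $f^\beta$ is unramified, and so biholomorphic.

(2) We have $\dim Z=\sum\dim Z'_{J_k}=\sum\dim Z_{J_k^*}$. So the embedding $Z\to\prod Z_{J_k^*}$ is onto, the sets $J_k^*$ are disjoint, and $f=\prod f^{J_k}$. By properness, $D$ is a connected component of the product set $f^{-1}(D')$. It is therefore a product. □

**Theorem 4.3.** *Suppose $\mathcal O(D)=\mathbf C$ and $D'$ is irreducible non-classical. Then a finite map $f:D\to D'$ extends to a biholomorphism $Z\to Z'$, or it is the map (1.2).*

*Proof.* Since $D$ is non-compact, it has a face $\Omega$. If $\Phi'$ has one element, then $I(\Omega')=\Phi'$. So $f=f_\Omega$, and Theorem 3.7 applies.

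Suppose $\Phi'$ has at least two elements, and extend $f$ by Proposition 4.1. Since $Z$ embeds in $\prod_{\beta\in\Phi'} Z_{\beta^*}$, it suffices to show that every $f^\beta$ is biholomorphic. By Lemma 4.2(1), we may assume that $\beta$ is the only element of $\Phi'$ in its simple factor. Then $\mathfrak g'$ has two simple factors, exchanged by $\tau'$.

For $z\in\Omega'$, the subspace $\mathfrak q'_z+\tau'\mathfrak q'_z$ is proper and $\tau'$-stable, so it contains neither factor. By (3.4), $I(\Omega')$ contains roots of both factors. Hence $\beta\in I(\Omega')$, and $Z'_{I(\Omega')}$ is not a projective space. By Theorem 3.7, $f_\Omega$ is a biholomorphism of flag manifolds. So $\pi'_\beta\circ f$ has connected fibers, and $f^\beta$ has degree one. □

Together with Lemma 2.2, this proves part (1) of the main theorem. We turn to products.

**Proposition 4.4.** *Part (2) of the main theorem holds when $B$ is a point.*

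*Proof.* Here $\mathcal O(D)=\mathbf C$, so $B'$ is also a point. By Proposition 4.1 and Lemma 4.2(2), there is a splitting $D=E_0\times\cdots\times E_{r'}$ such that $f$ is the product of finite maps $f_0:E_0\to F'$ and $f_k:E_k\to D'_k$. Each $E_k$ is a product of some of the $D_i$ and a factor of $F$. It is compact exactly when $k=0$.

Let $k\ge1$. By Theorem 4.3, there is an isomorphism of flag manifolds carrying an irreducible non-classical domain, either $D'_k$ or $\mathbf Q^n\smallsetminus S^n$, onto $E_k$. By Lemma 4.2(2), $E_k$ has no nontrivial splitting. So $E_k$ is a single $D_i$. It follows that $E_0=F$ and $r=r'$. □

*Proof of parts (2) and (3) of the main theorem.* Write $D=B\times E$ and $D'=B'\times E'$, with $\mathcal O(E)=\mathcal O(E')=\mathbf C$. Since $B'$ is a bounded domain,
$$f(b,e)=(\varphi(b),f_b(e)).$$

The map $f$ is a finite branched covering, so each coordinate function of $B$ satisfies a monic equation over $\mathcal O(D')=\mathcal O(B')$. Hence the surjective map $\varphi$ has finite fibers, and $\dim B=\dim B'$. Each $f_b:E\to E'$ is therefore finite, and in particular onto. For $A\subset B'$ and $e'\in E'$, the set $\varphi^{-1}(A)$ is then the projection of $f^{-1}(A\times\{e'\})$. So $\varphi$ is proper.

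By Proposition 4.4, $f_b$ is the product of a finite map $\psi(b,\cdot):F\to F'$ and maps $f_{k,b}$, each from one of the $D_i$ onto $D'_k$. For fixed $k$, the sets of $b$ for which this component depends on $z_i$ are open and partition $B$. So $i$ is independent of $b$, and we may take $i=k$.

It remains to see that $f_{k,b}$ is independent of $b$. Let $Z_k$ and $Z'_k$ be the ambient flag manifolds of $D_k$ and $D'_k$.

If $Z_k\cong Z'_k$, every $f_{k,b}$ is biholomorphic. Fix $b_0\in B$ and put $a_b=f_{k,b_0}^{-1}\circ f_{k,b}$. Choose finitely many points of $D_k$ with trivial common stabilizer in $Aut(Z_k)$. Evaluation at these points embeds $Aut(Z_k)$ in a power of $Z_k$, so $b\mapsto a_b$ is a holomorphic map to $Aut(Z_k)$. Its values lie in $Aut(D_k)$, which is totally real by Proposition 2.5. So it is constant.

If $Z_k\not\cong Z'_k$, every $f_{k,b}$ is of type (1.2). Let $\sigma$ and $\sigma'$ be the unique antiholomorphic involutions fixing $Z_k\smallsetminus D_k$ and $Z'_k\smallsetminus D'_k$ pointwise. For $z\in D_k$,
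$$f_{k,b}(z)=\sigma'f_{k,b}(\sigma z).$$
The left side is holomorphic in $b$ and the right side is antiholomorphic. So both are constant. This proves (2).

When $D'=D$, a map of the form in (2) is bijective exactly when $\varphi$, all the $\psi(b,\cdot)$ and all the $f_i$ are bijective. This gives (3) and completes the proof of the main theorem. □

§**5.** We close with some consequences and examples. First, the complex structure of an irreducible non-classical domain determines its group-theoretic data. Take $G_0=Aut(D)^0$ and $G_0'=Aut(D')^0$. Then $D$ and $D'$ are biholomorphic exactly when some isomorphism $\mathfrak g_0\to\mathfrak g'_0$ carries $\mathfrak q_z$ to $\mathfrak q'_{z'}$ for some $z\in D$ and $z'\in D'$. By part (2), the factors in (1.1) are unique up to order and biholomorphism. This classifies all flag domains as complex manifolds.

The group of components can be non-abelian. Let $G_0=PSO_e(4,4)$ act on the isotropic $2$-planes in $\mathbf C^8$. There are four mutually orthogonal positive compact roots, and their half-sum is a non-compact root. Let $D$ be the open orbit through the parabolic subalgebra defined by this root. Every permutation of the four compact roots is an automorphism of $\Delta$ and fixes their half-sum. Hence $Aut(D)/G_0\cong\mathfrak S_4$.

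Dunne and Zierau also showed that, for non-compact $G_0$, the identity component acts by hermitian isometries whenever it is finite dimensional. For the canonical metric this extends to the full group. Let $D$ be irreducible non-classical and measurable. Its invariant volume form is unique up to scale and is preserved by $Aut(D)^0$, since the larger groups in Table 1.3 also act with reductive isotropy. As $\Gamma_D$ is finite, all of $Aut(D)$ preserves this form. So every proper surjective holomorphic self-map of $D$ is an isometry of the indefinite Kähler metric given by the Ricci form of the volume.

Finally, surjectivity cannot be omitted from part (1), even for self-maps. Let $Sp(1,1)$ act on $\mathbf C^4$, preserving a symplectic form and a hermitian form of signature $(2,2)$. Let $D$ consist of the pairs $\ell\subset\Lambda$, with $\ell$ a positive line and $\Lambda$ a Lagrangian plane. This is an irreducible non-classical flag domain. It is a $\mathbf{CP}^1$-bundle over the domain of positive lines.

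An isotropic quaternionic line is a Lagrangian plane $\Lambda_0$ containing no positive line. With $\perp$ denoting the symplectic complement, the map
$$(\ell,\Lambda)\longmapsto\big(\ell,\ \ell+(\ell^\perp\cap\Lambda_0)\big)$$
is the bundle projection followed by a holomorphic section. It is a proper holomorphic self-map of $D$ whose image is a hypersurface.
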